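\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sb}{\mathcal{S}_\beta}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short proof of posterior consistency\\ for push-forward Gaussian priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the posterior consistency theorem of Afkham, Knudsen, Rasmussen and Tarvainen for nonlinear inverse problems whose priors are H\"older continuous images of rescaled Gaussian fields. The hypotheses and the rate are unchanged, and the bound holds in expectation at every noise level. We partition the parameter space by rounding samples of dyadic Fourier blocks. Each cell lies in a half-space, so a scalar Gaussian tail bound controls its prior mass. This one estimate supplies both the small ball bound and the complexity bound, and the Cauchy--Schwarz inequality transfers them to the posterior. The proof needs no tests, covering numbers, or isoperimetric or correlation inequalities.
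\end{abstract}

\section{Introduction}
In many imaging problems the unknown is a piecewise constant coefficient, and the aim is to locate its inclusions. A Bayesian method can encode this structure by writing the coefficient as $\gamma=\Phi(\theta)$, where $\theta$ is a smooth Gaussian field that describes, for example, the boundary of an inclusion. The main theorem of Afkham, Knudsen, Rasmussen and Tarvainen \cite[Theorem 3.1]{akrt} justifies such methods. If $\Phi$ and the forward map are H\"older continuous on bounded sets and the inverse problem is conditionally stable, then the posterior contracts around the ground truth at an explicit rate as the noise vanishes.

The proof in \cite{akrt} follows \cite{mnp,nickl}, which build on \cite{ggv,vz}. It constructs tests and invokes a general contraction theorem. The hypotheses of that theorem are then checked, directly or through \cite[Theorem 2.2.2]{nickl}, with four further results: the metric entropy of Sobolev balls, the small ball theorem of Li and Linde \cite{ll}, the Gaussian isoperimetric inequality, and the Gaussian correlation inequality. Tests and these prior estimates remain the standard route in recent extensions, see \cite{jambhale,ss}. Tempering the likelihood removes the need for tests \cite{bpy}, but it changes the posterior and still requires a small ball estimate.

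In this paper, we prove the theorem without any of these results. Our contributions are the following.
\begin{itemize}
\item We construct a partition into cells of small diameter in the supremum norm, and bound the sum of the square roots of their prior masses (Lemma \ref{lem:partition}). The small ball estimate follows in a few lines, with no logarithmic loss.
\item We bound the posterior mass of a cell by two applications of the Cauchy--Schwarz inequality (Lemma \ref{lem:post}). Summing over the cells proves \cite[Theorem 3.1]{akrt} in a non-asymptotic form.
\item We deduce the convergence of the posterior mean and the rates for star-shaped inclusions, that is, \cite[Corollary 1, Theorems 4.2 and 4.4]{akrt}.
\end{itemize}

Several of the ideas have a history. Replacing tests by a sum of square roots of prior masses is due to Walker \cite{walker} and, for rates, to Walker, Lijoi and Pr\"unster \cite{wlp}; see Xing \cite{xing} for non-i.i.d.\ observations. These are the closest earlier works, and Lemma \ref{lem:post} is a white noise version of their argument. Their general theorems take the square root sum and the small ball bound as two separate hypotheses. Thresholds that depend on the dyadic level are familiar from the small ball estimates of Talagrand and Stolz, see \cite[Chapter 7]{ledoux} and \cite{stolz}, where they are combined with \v{S}id\'ak's inequality. The link between quantization and small balls, including the use of an independent copy, is also known, see \cite{dfms,kreitmeier,bnu}. The point added here is that rounding towards zero places each cell in a half-space. This verifies both hypotheses at once, for every Gaussian prior allowed in \cite{akrt}.

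The paper is organized as follows. Section \ref{sec:bayes} sets up the model and proves the bound on the posterior mass of a set. Section \ref{sec:main} states and proves the theorem. Section \ref{sec:star} treats star-shaped inclusions, and Section \ref{sec:concl} concludes.

\section{The Bayesian inverse problem in white noise}\label{sec:bayes}
Let $D\subset\mathbb{R}^d$ be a bounded domain and put $L^2_\Lambda(D)=\{\gamma\in L^2(D):\Lambda^{-1}\le\gamma\le\Lambda\text{ a.e.}\}$. Let $\mathcal{Y}$ be a real separable Hilbert space with norm $\|\cdot\|$ and orthonormal basis $\{e_k\}$, and let $\G:L^2_\Lambda(D)\to\mathcal{Y}$ be continuous. For a ground truth $\gamma_0$ we observe
\begin{equation}\label{eq:obs}
Y=\G(\gamma_0)+\varepsilon_n\xi,\qquad \varepsilon_n=\sigma/\sqrt n,
\end{equation}
where $\sigma>0$ and $\xi=\sum_k\xi_ke_k$ with $\xi_k$ independent standard normal. We write $\Pr$ and $\EE$ for probability and expectation under \eqref{eq:obs}. As in \cite{akrt}, $X_n\to\upsilon$ \emph{in probability with rate} $t_n$ means that $\Pr(|X_n-\upsilon|\le Ct_n)\to1$ for some $C>0$.

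The prior is the push-forward $\Pi=\Phi\Pi_\theta$ of a Borel distribution $\Pi_\theta$ on a separable Hilbert space $\Theta$ under a continuous map $\Phi:\Theta\to L^2_\Lambda(D)$. For $y\in\mathcal{Y}$ let $W(y)=\sum_k\xi_k\langle y,e_k\rangle$, set to zero where the series diverges. This is jointly measurable in the noise and $y$, and $W(y)\sim N(0,\|y\|^2)$. The likelihood of $\Phi(\theta)$ divided by that of $\gamma_0$ is
\[
L(\theta)=\exp\Big(W(F(\theta))-\tfrac12\|F(\theta)\|^2\Big),\qquad F(\theta):=\frac{\G(\Phi(\theta))-\G(\gamma_0)}{\varepsilon_n}.
\]
Bayes' rule thus gives the posterior $\Pi(\cdot|Y)=\Phi\Pi_\theta(\cdot|Y)$, where
\[
\Pi_\theta(A|Y)=\frac1Z\int_AL\,d\Pi_\theta,\qquad Z=\int_\Theta L\,d\Pi_\theta .
\]
Since $L>0$ and $\EE Z=1$, we have $0<Z<\infty$ almost surely.

\subsection{The posterior mass of a set}
The next lemma is the whole statistical part of the proof.

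\begin{lemma}\label{lem:post}
Let $A,B\subset\Theta$ be Borel sets with $\Pi_\theta(B)>0$ and $\|F\|\le\rho$ on $B$. Then
\begin{equation}\label{eq:any}
\EE\,\Pi_\theta(A|Y)\le\sqrt{\Pi_\theta(A)/\Pi_\theta(B)}\;e^{\rho^2/2}.
\end{equation}
If moreover $F(A)$ has diameter at most $\rho$ and $\|F\|\ge R\ge0$ on $A$, then
\begin{equation}\label{eq:far}
\EE\,\Pi_\theta(A|Y)\le\sqrt{\Pi_\theta(A)/\Pi_\theta(B)}\;e^{3\rho^2/2-R^2/16}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $A\neq\emptyset$. By Cauchy--Schwarz, $\Pi_\theta(B)^2\le Z\int_BL^{-1}d\Pi_\theta$. Hence, for any $h\in\mathcal{Y}$,
\[
\Pi_\theta(A|Y)^2\le\Pi_\theta(A|Y)\le\Pi_\theta(B)^{-2}\int_ALe^{-W(h)}d\Pi_\theta\int_BL^{-1}e^{W(h)}d\Pi_\theta .
\]
Take square roots, then expectations, and apply Cauchy--Schwarz again. Since $\EE e^{W(y)}=e^{\|y\|^2/2}$, Tonelli's theorem gives
\[
\big(\EE\,\Pi_\theta(A|Y)\big)^2\le\Pi_\theta(B)^{-2}\int_Ae^{\|h\|^2/2-\langle F,h\rangle}d\Pi_\theta\int_Be^{\|h\|^2/2-\langle F,h\rangle+\|F\|^2}d\Pi_\theta .
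\]
The choice $h=0$ yields \eqref{eq:any}. For \eqref{eq:far}, take $2h\in F(A)$, so that $\|h\|\ge R/2$. Then $\langle F,h\rangle\ge2\|h\|^2-\rho\|h\|$ on $A$, and $\langle F,h\rangle\ge-\rho\|h\|$ on $B$. The two exponents therefore add up to at most
\[
-\|h\|^2+2\rho\|h\|+\rho^2\le3\rho^2-\tfrac12\|h\|^2\le3\rho^2-R^2/8. \qedhere
\]
\end{proof}

\section{Posterior consistency for push-forward priors}\label{sec:main}
Let $\X$ be the $d'$-dimensional torus or a bounded Lipschitz domain in $\mathbb{R}^{d'}$, and let $\Theta=H^\beta(\X)$ with $\beta>d'/2$. We write $\|\cdot\|_\infty$ for the supremum norm on $\X$ and put $\Sb(M)=\{\theta\in\Theta:\|\theta\|_{H^\beta(\X)}<M\}$. The following are the three conditions of \cite{akrt}. The proof there uses the first two on balls of arbitrarily large radius, and we make this quantifier explicit. The exponents $\zeta,\eta>0$ are fixed.

\begin{condition}[Parametrization]\label{c:phi}
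For each $M>0$ there is $C_\Phi(M)>0$ such that
\[
\|\Phi(\theta_1)-\Phi(\theta_2)\|_{L^2(D)}\le C_\Phi(M)\|\theta_1-\theta_2\|_\infty^\zeta,\qquad\theta_1,\theta_2\in\Sb(M).
\]
\end{condition}

\begin{condition}[Forward map]\label{c:G}
For each $M>0$ there are $C_\G(M)>0$ and an increasing function $f_M$, continuous at zero with $f_M(0)=0$, such that for $\gamma_1,\gamma_2\in\Phi(\Sb(M))$,
\[
\|\G(\gamma_1)-\G(\gamma_2)\|\le C_\G(M)\|\gamma_1-\gamma_2\|_{L^2(D)}^\eta,\qquad
\|\gamma_1-\gamma_2\|_{L^2(D)}\le f_M(\|\G(\gamma_1)-\G(\gamma_2)\|).
\]
\end{condition}

\begin{condition}[Prior]\label{c:prior}
The distribution $\Pi_\theta$ is the law of $n^{a-1/2}\theta'$, with $a$ as in \eqref{eq:a} below. Here $\theta'$ is a centred Gaussian element of $H^\beta(\X)$ whose reproducing kernel Hilbert space $\HH$ embeds continuously in $H^\delta(\X)$ for some $\delta>\beta$.
\end{condition}

We set
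\begin{equation}\label{eq:a}
a=\frac{\eta\zeta\delta}{2\eta\zeta\delta+d'},\qquad r_n=n^{-a},\qquad N=nr_n^2\ge1 .
\end{equation}
Thus $\theta=\theta'/\sqrt N$, and the value of $a$ is the one for which $N^{-\eta\zeta\delta/d'}=r_n$.

We use three textbook facts about Gaussian measures, see \cite[Sections 2.1 and 2.6]{gn}. First, every continuous linear functional $\ell$ on $\Theta$ satisfies
\begin{equation}\label{eq:var}
\operatorname{Var}\ell(\theta')=\sup\{\ell(u)^2:\|u\|_\HH\le1\}.
\end{equation}
Second, by the Cameron--Martin formula \cite[Corollary 2.6.18]{gn}, for $\theta_0\in\HH$ and any Borel set $U=-U$,
\begin{equation}\label{eq:cm}
\Pi_\theta(\theta_0+U)\ge e^{-N\|\theta_0\|_\HH^2/2}\,\Pi_\theta(U).
\end{equation}
Third, there is $c>0$, depending only on the law of $\theta'$, such that
\begin{equation}\label{eq:tail}
\Pi_\theta(\Theta\setminus\Sb(M))\le2e^{-cM^2N},\qquad M>0.
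\end{equation}
This is Fernique's bound, which is elementary in a Hilbert space. Indeed, $\|\theta'\|_{H^\beta}^2=\sum_k\lambda_kg_k^2$ with $g_k$ standard normal and $\sum_k\lambda_k<\infty$. If $c\sum_k\lambda_k\le1/4$, Jensen's inequality bounds the mean of $\exp(c\|\theta'\|_{H^\beta}^2)$ by that of $e^{g_1^2/4}$, which is $\sqrt2$.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c:phi}, \ref{c:G} and \ref{c:prior}, and let $\gamma_0=\Phi(\theta_0)$ with $\theta_0\in\HH$. For every $b>0$ and every sufficiently large $M$, there is $C_0>0$ such that
\begin{equation}\label{eq:main}
\EE\,\Pi\big(\|\gamma-\gamma_0\|_{L^2(D)}>f_M(C_0r_n)\,\big|\,Y\big)\le e^{-bnr_n^2}\qquad\text{for all }n\ge1 .
\end{equation}
In particular, for any $b>0$, taking $M$ and then $C_0$ large enough,
\[
\Pi\big(\|\gamma-\gamma_0\|_{L^2(D)}\le f_M(C_0r_n)\,\big|\,Y\big)\to1\quad\text{in probability with rate }e^{-bnr_n^2}.
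\]
\end{theorem}

The last assertion is \cite[Theorem 3.1]{akrt}, where $f_M$ is written $f$.

\begin{proof}
Lemmas \ref{lem:partition} and \ref{lem:ball} below provide constants $C_1,C_2,C_3$, independent of $n$ and $M$, with the following properties. Put $\bar r=C_1N^{-\delta/d'}$. Up to a $\Pi_\theta$-null set, $\Theta$ is a countable union of cells $Q$ of $\|\cdot\|_\infty$-diameter at most $\bar r$, and
\[
\sum_Q\sqrt{\Pi_\theta(Q)}\le e^{C_2N},\qquad\Pi_\theta(\|\theta-\theta_0\|_\infty\le\bar r)\ge e^{-C_3N}.
\]
Since $N^{-\eta\zeta\delta/d'}=r_n$ and $r_n/\varepsilon_n=\sqrt N/\sigma$, Conditions \ref{c:phi} and \ref{c:G} give
\begin{equation}\label{eq:holder}
\|F(\theta_1)-F(\theta_2)\|\le K_M\sqrt N\quad\text{if }\theta_1,\theta_2\in\Sb(M)\text{ and }\|\theta_1-\theta_2\|_\infty\le\bar r,
\end{equation}
where $K_M=\sigma^{-1}C_\G(M)C_\Phi(M)^\eta C_1^{\eta\zeta}$.

Fix $M_0>\|\theta_0\|_{H^\beta}$ with $cM_0^2\ge C_3+2$, and let $B=\{\theta\in\Sb(M_0):\|\theta-\theta_0\|_\infty\le\bar r\}$. By \eqref{eq:tail}, \eqref{eq:holder} and $F(\theta_0)=0$,
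\[
\Pi_\theta(B)\ge e^{-C_3N}-2e^{-(C_3+2)N}\ge e^{-(C_3+1)N},\qquad\|F\|\le K_{M_0}\sqrt N\ \text{ on }B.
\]
Hence \eqref{eq:any} and \eqref{eq:tail} show that, for all sufficiently large $M\ge M_0$ and all $n$,
\[
\EE\,\Pi_\theta(\Theta\setminus\Sb(M)|Y)\le\sqrt2\exp\Big(\tfrac N2\big(C_3+1+K_{M_0}^2-cM^2\big)\Big)\le\tfrac12e^{-bN}.
\]
Fix such an $M$, and put $K=\max(K_{M_0},K_M)$ and $R=C_0\sqrt N/\sigma$. By \eqref{eq:holder}, the bound \eqref{eq:far} applies with $\rho=K\sqrt N$ to each set $A=Q\cap\Sb(M)\cap\{\|F\|>R\}$. Summing over the cells gives, for $C_0$ large enough and all $n$,
\[
\EE\,\Pi_\theta(\theta\in\Sb(M),\,\|F(\theta)\|>R\,|\,Y)\le\exp\Big(N\Big(C_2+\frac{C_3+1+3K^2}{2}-\frac{C_0^2}{16\sigma^2}\Big)\Big)\le\tfrac12e^{-bN}.
\]
Every remaining $\theta$ lies in $\Sb(M)$ and satisfies $\|\G(\Phi(\theta))-\G(\gamma_0)\|\le\varepsilon_nR=C_0r_n$. Condition \ref{c:G} now gives \eqref{eq:main}. The last assertion follows from Markov's inequality and \eqref{eq:main} with $2b$ in place of $b$.
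\end{proof}

The convergence of the posterior mean $E[\gamma|Y]=\int\gamma\,\Pi(d\gamma|Y)$ is a direct consequence.

\begin{corollary}\label{cor:mean}
In the setting of Theorem \ref{thm:main}, there are $M,C_0>0$ such that $\|E[\gamma|Y]-\gamma_0\|_{L^2(D)}\to0$ in probability with rate $f_M(C_0r_n)$.
\end{corollary}
\begin{proof}
We may assume that $\Phi$ is not constant. Apply Theorem \ref{thm:main} with $b=1$ and with $M$ so large that $\Phi$ is not constant on $\Sb(M)$. Since $|\gamma-\gamma_0|\le\Lambda$ almost everywhere,
\[
\|E[\gamma|Y]-\gamma_0\|_{L^2(D)}\le f_M(C_0r_n)+\Lambda|D|^{1/2}\,\Pi\big(\|\gamma-\gamma_0\|_{L^2(D)}>f_M(C_0r_n)\,\big|\,Y\big).
\]
The last term has expectation $O(e^{-N})$, so by Markov's inequality it suffices to show that $e^{-N}=o(f_M(C_0r_n))$. The set $\Phi(\Sb(M))$ is connected and is not a point, and $\G$ is continuous and injective on it. For large $n$ it therefore contains some $\gamma$ with $\|\G(\gamma)-\G(\gamma_0)\|=C_0r_n$. Condition \ref{c:G} then gives $f_M(C_0r_n)\ge(C_0r_n/C_\G(M))^{1/\eta}$. This decays only polynomially in $n$, while $N$ is a positive power of $n$.
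\end{proof}

\subsection{The partition}
We now construct the cells. Only Condition \ref{c:prior} is used in the rest of this section.

\begin{lemma}\label{lem:partition}
There are $C_1,C_2>0$, independent of $N$, and countably many disjoint Borel sets $Q\subset\Theta$ of total prior mass one, each of $\|\cdot\|_\infty$-diameter at most $C_1N^{-\delta/d'}$, such that
\[
\sum_Q\sqrt{\Pi_\theta(Q)}\le e^{C_2N}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: coordinates.} After rescaling, $\X$ is $\mathbb{T}^{d'}=(\mathbb{R}/2\pi\mathbb{Z})^{d'}$ or has closure in $(0,2\pi)^{d'}$. In the second case we extend functions to $\mathbb{T}^{d'}$ by a linear operator that is bounded on both $H^\beta$ and $H^\delta$, namely the universal extension operator for Lipschitz domains \cite{rychkov} followed by a smooth cut-off.

For $u\in\Theta$ and $j\ge0$, let $u_j$ be the part of the Fourier series of $u$ with frequencies $\lfloor2^{j-1}\rfloor\le|k|_\infty<2^j$. As $\beta>d'/2$, the series $\sum_ju_j$ converges uniformly to $u$. Let $\Gamma_j\subset\mathbb{T}^{d'}$ be the uniform grid with $8d'2^j$ points in each direction. The mean of $u_j^2$ over $\Gamma_j$ equals its mean over $\mathbb{T}^{d'}$, because $u_j^2$ has degree less than $2^{j+1}$ in each variable. Also, by Bernstein's inequality each first partial derivative of $u_j$ is bounded by $2^j\sup|u_j|$. Comparing with the nearest grid point gives $\sup|u_j|\le\max_{\Gamma_j}|u_j|+\frac\pi8\sup|u_j|$, and so $\sup|u_j|\le2\max_{\Gamma_j}|u_j|$.

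Put $s=\delta-d'/2>0$. For $i=(j,x)$ with $x\in\Gamma_j$, define the continuous linear functional $\ell_i(u)=c_02^{js}u_j(x)$ on $\Theta$, where $c_0>0$. By the above,
\begin{equation}\label{eq:sup}
\|u\|_\infty\le\frac2{c_0}\sum_{j\ge0}2^{-js}\max_{x\in\Gamma_j}|\ell_{(j,x)}(u)| ,
\end{equation}
and $\sum_i\ell_i(u)^2$ is a constant multiple of $c_0^2\sum_j2^{2j\delta}\|u_j\|_{L^2}^2$. Since $\HH$ embeds in $H^\delta(\X)$, we can fix $c_0$ so that $\sum_i\ell_i(u)^2\le\|u\|_\HH^2$ on $\HH$. By \eqref{eq:var} and Cauchy--Schwarz, every finitely supported real sequence $v$ then satisfies
\begin{equation}\label{eq:cov}
\operatorname{Var}\sum_iv_i\ell_i(\theta')\le|v|^2:=\sum_iv_i^2 .
\end{equation}

\emph{Step 2: cells.} Choose the integer $J\ge0$ with $N\le2^{Jd'}<2^{d'}N$, and set
\[
\tau_l=\frac{2^{ls}}{1+l^2}\quad(l\in\mathbb{Z}),\qquad t_i=\tau_{j-J}\quad\text{for }i=(j,x).
\]
Let $m_i(\theta)$ be the integer obtained by rounding $\sqrt N\ell_i(\theta)/t_i$ \emph{towards zero}. For each finitely supported integer sequence $m$, define the cell
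\[
Q_m=\{\theta\in\Theta:m_i(\theta)=m_i\text{ for all }i\}.
\]
By \eqref{eq:cov}, $\Pi_\theta(m_i(\theta)\ne0)\le2e^{-t_i^2/2}$. This is summable in $i$, so the cells have total mass one by the Borel--Cantelli lemma. On a cell, $\ell_i$ varies by at most $2t_i/\sqrt N$. By \eqref{eq:sup} and $2^{-Js}\le N^{1/2-\delta/d'}$, the diameter of a cell is at most
\[
\frac{4\cdot2^{-Js}}{c_0\sqrt N}\sum_{l\in\mathbb{Z}}\frac1{1+l^2}\le C_1N^{-\delta/d'}.
\]

\emph{Step 3: masses.} Fix $m$ and put $v_i=t_im_i$. Because we rounded towards zero, $v_i\sqrt N\ell_i(\theta)\ge v_i^2$ on $Q_m$ for every $i$. Hence $Q_m$ lies in the half-space $\{\sum_iv_i\ell_i(\sqrt N\theta)\ge|v|^2\}$. The Gaussian tail bound and \eqref{eq:cov} give
\begin{equation}\label{eq:half}
\Pi_\theta(Q_m)\le e^{-|v|^2/2}=\prod_ie^{-t_i^2m_i^2/2}.
\end{equation}
The right-hand side is a product even though the coordinates $\ell_i(\theta)$ may be dependent. With $\psi(t)=\sum_{k\in\mathbb{Z}}e^{-k^2t^2/4}\ge1$ and $|\Gamma_j|=(8d')^{d'}2^{jd'}$, it follows that
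\[
\log\sum_m\sqrt{\Pi_\theta(Q_m)}\le\sum_{j\ge0}|\Gamma_j|\log\psi(\tau_{j-J})\le(16d')^{d'}N\sum_{l\in\mathbb{Z}}2^{ld'}\log\psi(\tau_l).
\]
The last series does not depend on $N$, and it converges. Indeed, $\psi(t)\le1+2\sqrt\pi/t$ gives $\log\psi(\tau_l)=O(|l|)$ as $l\to-\infty$, while $\log\psi(t)\le2/(e^{t^2/4}-1)$ gives doubly exponential decay as $l\to\infty$.
\end{proof}

\subsection{The small ball estimate}
The same partition bounds the prior mass near the ground truth from below.

\begin{lemma}\label{lem:ball}
For $\theta_0\in\HH$ and $C_3=2C_2+\|\theta_0\|_\HH^2/2$,
\[
\Pi_\theta\big(\|\theta-\theta_0\|_\infty\le C_1N^{-\delta/d'}\big)\ge e^{-C_3N}.
\]
\end{lemma}
\begin{proof}
Let $U=\{\theta\in\Theta:\|\theta\|_\infty\le C_1N^{-\delta/d'}\}$ and $p_Q=\Pi_\theta(Q)$. If $\theta$ and $\tilde\theta$ are independent with law $\Pi_\theta$, then $(\theta-\tilde\theta)/\sqrt2$ also has law $\Pi_\theta$. It lies in $U$ whenever $\theta$ and $\tilde\theta$ fall in the same cell. Thus
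\[
\Pi_\theta(U)\ge\sum_Qp_Q^2\ge\Big(\sum_Q\sqrt{p_Q}\Big)^{-2}\ge e^{-2C_2N},
\]
where the middle step is H\"older's inequality $1=\sum p_Q\le(\sum p_Q^2)^{1/3}(\sum\sqrt{p_Q})^{2/3}$. Now apply \eqref{eq:cm}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Application to star-shaped inclusions}\label{sec:star}
In this section we recover the rates of \cite[Theorems 4.2 and 4.4]{akrt}. Let $D\subset\mathbb{R}^2$, $\X=\mathbb{T}$ and $\beta>1/2$. For $u\in H^\beta(\mathbb{T})$, let $A(u)$ be the planar set given in polar coordinates by $r\le e^{u(\vartheta)}$. For $I$ inclusions with fixed centres $x_i\in D$, take $\Theta=H^\beta(\mathbb{T})^I$ and
\[
\Phi(\theta)=\kappa_0+\sum_{i=1}^I\kappa_i\mathbf{1}_{x_i+A(\theta_i)}\quad\text{on }D,
\]
with constants $\kappa_i$ such that $\Phi$ maps into $L^2_\Lambda(D)$. We define $\Sb(M)$ and $\|\cdot\|_\infty$ on $\Theta$ by taking the maximum of the norms of the components.

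\begin{theorem}
Assume Condition \ref{c:G}, and let the components of $\theta$ be independent, each with the prior of Condition \ref{c:prior} for $a=\eta\delta/(2\eta\delta+2)$. If $\gamma_0\in\Phi(\HH^I)$, then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:mean} hold with $r_n=n^{-a}$.
\end{theorem}
\begin{proof}
For $u,\tilde u$ of $H^\beta$-norm less than $M$, polar coordinates and the Sobolev embedding give
\[
\|\mathbf{1}_{A(u)}-\mathbf{1}_{A(\tilde u)}\|_{L^2(\mathbb{R}^2)}^2=\frac12\int_0^{2\pi}|e^{2u}-e^{2\tilde u}|\,d\vartheta\le C(M)\|u-\tilde u\|_\infty .
\]
Hence Condition \ref{c:phi} holds with $\zeta=1/2$, and \eqref{eq:a} with $d'=1$ is the stated $a$. This settles $I=1$. For general $I$, products of cells satisfy Lemma \ref{lem:partition} with $IC_2$ in place of $C_2$. The bounds of Lemma \ref{lem:ball} multiply over the components, and \eqref{eq:tail} holds for the product prior with a smaller $c$. The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:mean} use nothing else about the prior.
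\end{proof}

\section{Conclusions}\label{sec:concl}
We have proved the main theorem of \cite{akrt} under its original hypotheses and with its original rate. The half-space bound \eqref{eq:half} takes the place of the entropy, isoperimetric and small ball theorems, and Lemma \ref{lem:post} takes the place of the testing argument. The correlation inequality is not needed because, for the rescaled prior, the mass outside a large Sobolev ball can be subtracted from the small ball probability. The smoothed level set result \cite[Theorem 4.6]{akrt}, in which the parametrization changes with $n$, and the stability estimate for photoacoustic tomography are separate statements that we have not revisited.

\end{document}
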